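\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\DSpec}{DSpec}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dep}{dep}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A counting criterion for diminimal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tree of diameter $d$ is diminimal if it underlies a symmetric matrix with only $d+1$ distinct eigenvalues. A seed is diminimal if all the trees obtained from it by diameter-preserving branch duplications are diminimal. Allem, Braga, Hoppen, Oliveira, Sibemberg and Trevisan found up to three such seeds for each $d$. We give a sufficient condition that compares the height of each branch with the number of vertices in its shorter siblings, and we prove that the same condition is necessary along the longest paths. We show that the number of diminimal seeds is a tower of exponentials, whose height we determine. We also classify the diminimal seeds of diameter $7$ and $8$.
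\end{abstract}

\maketitle

\section{Introduction}

An inverse eigenvalue problem asks whether a given class contains a matrix with prescribed spectral data and, if so, how to find one. For a graph $G$, the class is the set $\cS(G)$ of real symmetric matrices $M=(m_{uv})$ such that, for $u\ne v$, we have $m_{uv}\neq0$ exactly when $uv$ is an edge. We write $\DSpec(M)$ for the set of distinct eigenvalues of $M$, and we study
\[
q(T)=\min\{|\DSpec(M)|\colon M\in\cS(T)\}
\]
for trees $T$. Let $d$ be the diameter of $T$, that is, the number of edges in a longest path\footnote{Several of our references, including \cite{AHS,JS16}, count vertices. Their diameter seven is our diameter $6$.}. Leal-Duarte and Johnson~\cite{LJ} proved that $q(T)\ge d+1$, and $T$ is \emph{diminimal} when equality holds. This is the case if $d\le5$~\cite{JS16}, or if the vertices of degree at least three lie on one path~\cite{JW}. Barioli and Fallat~\cite{BF} found a tree with $d=6$ that is not diminimal.

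Johnson and Saiago~\cite{JS16} organized the problem by means of branch duplication, which attaches to a vertex $v$ a new copy of a component of $T-v$. An \emph{unfolding} of $T$ is the result of zero or more duplications that preserve the diameter, and a \emph{seed} is a tree that is not an unfolding of a smaller one. Each tree is an unfolding of a unique seed, and there are finitely many seeds of each diameter~\cite{JLMS}. A seed is \emph{diminimal} if all its unfoldings are diminimal. Let $\nu(d)$ be the number of diminimal seeds of diameter $d$.

Allem, Braga, Hoppen, Oliveira, Sibemberg and Trevisan~\cite{A} constructed diminimal seeds $S_d$ (for all $d$), $S_d'$ (for $d\ge4$) and $S_d''$ (for odd $d\ge5$). Later, Allem, Hoppen and Sibemberg~\cite{AHS} corrected the classification in~\cite{JS16} by showing that exactly six of the twelve seeds of diameter $6$ are diminimal. To our knowledge, no other diminimal seeds were known for general $d$, and no diameter beyond $6$ had been classified.

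Our main result needs some notation. In a rooted tree $U$, let $U_v$ be the subtree formed by $v$ and its descendants, let $h(v)=h(U_v)$ be its height, and let $\dep(v)$ be the distance from $v$ to the root. The \emph{slack} of $v$ is $h(U)-\dep(v)-h(v)$. If $v$ is not the root, put
\[
b(v)=\sum\{|U_u|\colon u\text{ is a sibling of }v\text{ and }h(u)<h(v)\},
\]
where $|U_u|$ is the number of vertices. A set $X$ of non-root vertices is \emph{supported} if:
\begin{itemize}
\item[(S1)] every $v\in X$ has $b(v)\ge h(v)-1$, and $b(v)\ge h(v)$ if its slack is odd;
\item[(S2)] $b$ does not take both values $0$ and $1$ on the vertices of $X$ that have height $1$ and even slack.
\end{itemize}

Throughout, $r=\lfloor d/2\rfloor$. If $d$ is even, the only \emph{central component} of $T$ is $T$ itself, rooted at its central vertex. If $d$ is odd, the central components are the two trees left by deleting the central edge, rooted at its ends. Central components have height $r$, and their vertices of slack $0$ are the vertices on longest paths of $T$.

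\begin{theorem}\label{thm:main}
Let $T$ be a tree of diameter $d\ge1$.
\begin{itemize}
\item[(a)] Suppose that, in each central component, the set of all non-root vertices is supported. Then every unfolding of $T$ underlies a symmetric matrix with exactly $d+1$ distinct eigenvalues, all of them integers.
\item[(b)] Suppose that every unfolding of $T$ is diminimal. Then, in each central component, the set of non-root vertices of slack $0$ is supported.
\end{itemize}
\end{theorem}

Part (a) contains the main theorem of~\cite{A}, as we check in Section~\ref{sec:suff}. The two parts immediately give an exact characterization in a wide class of trees.

\begin{corollary}
Suppose that $b(v)\ge h(v)$ for each non-central vertex of $T$ that has height $1$ or lies on no longest path. Then all unfoldings of $T$ are diminimal if and only if $b(v)\ge h(v)-1$ for every non-central vertex $v$.
\end{corollary}

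They also show that the smallest diminimal seed has $(1+o(1))d^2/4$ vertices (Corollary~\ref{cor:order}), whereas the seeds in~\cite{A} have exponential order.

We next count diminimal seeds. Let $E_0(x)=x$ and $E_{m+1}(x)=2^{E_m(x)}$.

\begin{theorem}\label{thm:count}
For every $d\ge10$, we have $E_{r-4}(17)\le\nu(d)\le E_{r-4}(108)$.
\end{theorem}

For comparison, there are $E_{r-4}(65536)-E_{r-4}(16)$ seeds of diameter $2r$, and seeds of diameter $2r+1$ correspond to unordered pairs of these. So the proportion of diminimal seeds tends to zero. Nevertheless, for $d\ge12$, the diminimal seeds of diameter $d$ outnumber \emph{all} the seeds of diameter $d-2$.

\begin{theorem}\label{thm:small}
Exactly $21$ of the $78$ seeds of diameter $7$, and exactly $120$ of the $65520$ seeds of diameter $8$, are diminimal. They are the seeds whose central components satisfy conditions (i)--(iii) of Lemma~\ref{lem:obstr}.
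\end{theorem}

We do not obtain a combinatorial description of all diminimal seeds for $d\ge9$, although we show that the question is decidable for each seed.

Our main tool is the partial fraction method of Leal Duarte~\cite{LD}, together with the matrix version of branch duplication~\cite{JS08}. The idea of letting the eigenvalues exchange roles between consecutive levels comes from~\cite{A}. For $d=6$, the obstructions in Theorem~\ref{thm:main}(b) are those of~\cite{BF} and~\cite{AHS}; see also~\cite{F} for spectral rigidity in highly branched trees. The main new ingredient is a splitting of rational functions in the variable $x^2$. It lets a branch have eigenvalues outside the final spectrum, chosen according to the unfolding at hand.

The paper is organized as follows. Sections~\ref{sec:tools} and~\ref{sec:frames} set up the tools. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}. Theorems~\ref{thm:count} and~\ref{thm:small} are proved in Sections~\ref{sec:count} and~\ref{sec:small}. Section~\ref{sec:example} contains an example and the decidability statement.

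\section{Rational functions of rooted trees}\label{sec:tools}

Let $\cG$ and $\cF$ be the sets of rational functions of the respective forms
\[
g=\sum_{i=1}^n\frac{\rho_i}{x-z_i}\ \text{ with }\sum_i\rho_i=1,
\qquad\qquad
f=x-a-\sum_{i=1}^n\frac{\rho_i}{x-z_i}.
\]
Here $a$ is real, the $z_i$ are distinct reals, the $\rho_i$ are positive, and $n=0$ is allowed in $\cF$. We use two classical facts. First, $g\in\cG$ if and only if $g$ is a quotient of monic polynomials of degrees $n-1$ and $n$ with real, strictly interlacing roots. Second, $g\in\cG$ if and only if $1/g\in\cF$. The set of real poles of $g$ is denoted by $P(g)$.

Let $U$ be a tree with root $v$ and let $M\in\cS(U)$. The \emph{branches} of $U$ are the trees $U_c$, where $c$ is a child of $v$. Writing $M[\,\cdot\,]$ for principal submatrices, define
\[
g_M=\frac{\det(xI-M[U-v])}{\det(xI-M)},\qquad f_M=\frac1{g_M}.
\]
Expansion of the determinant at $v$ gives
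\begin{equation}\label{eq:rec}
f_M=x-m_{vv}-\sum_{c\text{ child of }v}m_{vc}^2\,g_{M[U_c]}.
\end{equation}
Put $P_u=P(g_{M[U_u]})$. A \emph{collision} of $M$ is an element of $P_u\cap P_{u'}$ for two distinct siblings $u,u'$. Let $\Col(M)$ be the set of collisions. The next lemma restates standard facts in this language.

\begin{lemma}\label{lem:basic}
The following hold, where $c$ ranges over the children of the root.
\begin{itemize}
\item[(a)] $g_M\in\cG$, its set of zeros is $\bigcup_cP_c$, and $h(U)+1\le|P(g_M)|\le|U|$.
\item[(b)] The set of roots of $\det(xI-M)/\prod_{z\in P(g_M)}(x-z)$ is $\Col(M)$. In particular, $\DSpec(M)=P(g_M)\cup\Col(M)$.
\item[(c)] The eigenvalues of each $M[U_c]$, and hence all collisions of $M$, lie strictly between the extreme poles of $g_M$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:rec} by induction, since positive residues cannot cancel. By telescoping, $\det(xI-M)=\prod_uf_{M[U_u]}$. Let $n_u$ be the number of children $c$ of $u$ with $\lambda\in P_c$. Counting zeros and poles in the product, the multiplicity of $\lambda$ is $\sum_u\max\{0,n_u-1\}$, plus one if $\lambda\in P(g_M)$. This is (b). Finally, by (b) and induction, the eigenvalues of $M[U_c]$ lie in the convex hull of $P_c$. So (c) follows from (a) and strict interlacing.
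\end{proof}

An \emph{unfolding of a rooted tree} $U$ is obtained by repeatedly attaching a new copy of some $U_u$ to the parent of $u$.

\begin{defn}
Fix a set $\Lambda\subset\mathbb R$. A rooted tree $U$ \emph{realizes} $g\in\cG$ if there is $M\in\cS(U)$ with $g_M=g$ and $\Col(M)\subseteq\Lambda$. We then also say that $U$ realizes $1/g\in\cF$. It \emph{stably realizes} these functions if all its unfoldings realize them.
\end{defn}

By Lemma~\ref{lem:basic}(c), only the elements of $\Lambda$ strictly between the extreme poles of $g$ matter. Following~\cite{A}, we write $U_0\odot(U_1,\dots,U_p)$ for the tree obtained by adding $U_1,\dots,U_p$ as new branches of $U_0$. We abbreviate $K_1\odot(U_1,\dots,U_p)$ to $\br{U_1,\dots,U_p}$.

\begin{lemma}\label{lem:glue}
Let $U_0$ realize $f_0\in\cF$, let $U_i$ realize $g_i\in\cG$, and let $w_i>0$, for $1\le i\le p$. If every pole shared by two of these functions lies in $\Lambda$, then $U_0\odot(U_1,\dots,U_p)$ realizes $f_0-\sum_iw_ig_i$. It does so stably if all the given realizations are stable and $P(g_i)\subseteq\Lambda$ for all $i$.
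\end{lemma}

\begin{proof}
Give weight $\sqrt{w_i}$ to the edge leading to $U_i$ and use~\eqref{eq:rec}. The new collisions are the shared poles. In an unfolding, $U_0$ is replaced by one of its unfoldings and each $U_i$ by one or more of its unfoldings, among which we divide $w_i$ equally.
\end{proof}

The last assertion of the following lemma is due to Leal Duarte~\cite{LD}.

\begin{lemma}\label{lem:cover}
Let $f\in\cF$ have $n$ poles, at least $m$ of which lie in $\Lambda$. Suppose that the branches of $U$ are divided into groups with $n_1,\dots,n_p$ vertices, where
\[
\sum_in_i\ge n\qquad\text{and}\qquad\sum_i\max\{0,n_i-m\}\le n-m.
\]
Then $U$ realizes $f$. In particular, $U$ realizes every function in $\cF$ with $|U|-1$ poles.
\end{lemma}

\begin{proof}
The last assertion is the case $m=0$ with one group. We use induction on $|U|$, the case $|U|=1$ being trivial. Mark $m$ poles in $\Lambda$. Choose integers $e_i$ with $\max\{0,n_i-m\}\le e_i\le n_i$ and $\sum e_i=n-m$, and partition the unmarked poles so that group $i$ gets $e_i$ of them. Since $n_i-e_i\le m\le\sum(n_i-e_i)$, we may also give $n_i-e_i$ marked poles to group $i$ so that each marked pole is used at least once.

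Partition the $n_i$ poles of each group among its branches, giving $|U_c|$ poles to $U_c$. Divide each residue of $f$ equally among the branches that received its pole. This writes $f=x-a-\sum_cw_cg_c$, where $w_c>0$ and $g_c\in\cG$ has $|U_c|$ poles. By induction $U_c$ realizes $g_c$, and Lemma~\ref{lem:glue} applies.
\end{proof}

Taking $m=1$, a star rooted at its center realizes every $f\in\cF$ that has a pole in $\Lambda$ and no more poles than the star has leaves. We call this the \emph{star case} of Lemma~\ref{lem:cover}.

\section{Seeds and frames}\label{sec:frames}

A rooted tree is \emph{reduced} if no two siblings have isomorphic subtrees. If $t_k$ is the number of reduced trees of height at most $k$, then $t_0=1$ and $t_{k+1}=2^{t_k}$. Those of height at most $2$ are
\[
\tA=K_1,\qquad\tB=\br{\tA},\qquad\tC=\br{\tB},\qquad\tD=\br{\tA,\tB}.
\]
Unfolding a tree amounts to unfolding its central components. Deleting one of two isomorphic sibling subtrees preserves the diameter, unless $d$ is even and they are the only tallest branches at the center. Hence seeds of diameter $2r$ correspond to reduced trees of height $r$, the tallest branch being doubled if it is unique. Seeds of diameter $2r+1$ correspond to unordered pairs of such reduced trees, with repetition allowed (compare~\cite{JLMS}).

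A \emph{frame} is a strictly increasing sequence $(\lambda_i)_{i\in\mathbb Z}$, and from now on $\Lambda$ is the set of its terms. When only finitely many terms matter, we specify only those. Put $\sigma_k=\lambda_k+\lambda_{-k}$, $Q_k=(x-\lambda_k)(x-\lambda_{-k})$ and
\[
\gamma_k=\frac{(x-\lambda_{-k+1})(x-\lambda_{-k+3})\cdots(x-\lambda_{k-1})}{(x-\lambda_{-k})(x-\lambda_{-k+2})\cdots(x-\lambda_k)}\in\cG .
\]
Thus $\gamma_0=1/(x-\lambda_0)$ and
\begin{equation}\label{eq:gamma}
Q_k\,\gamma_k\,\gamma_{k-1}=1\qquad(k\ge1).
\end{equation}
Let $\gamma_k'$ be the corresponding function for the shifted frame $(\lambda_{i+1})$.

We shall also need a formula for odd $d$. Let $M\in\cS(T)$ have weight $\omega$ on the central edge and submatrices $M_1,M_2$ on the central components. Write $g_{M_i}=z_i/p_i$ with coprime monic polynomials. We have
\[
\det(xI-M)=\det(xI-M_1)\det(xI-M_2)\,(1-\omega^2g_{M_1}g_{M_2}),
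\]
so Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:odd}
\DSpec(M)=\{\text{roots of }p_1p_2-\omega^2z_1z_2\}\cup\Col(M_1)\cup\Col(M_2).
\end{equation}

\begin{lemma}\label{lem:dimin}
Suppose that $d$ is even and $T$ realizes $\gamma_r$, or that $d$ is odd and the central components of $T$ realize $\gamma_r$ and $\gamma_r'$. Then $T$ is diminimal. If the frame consists of integers, the $d+1$ eigenvalues may be taken to be integers.
\end{lemma}

\begin{proof}
For even $d$, Lemma~\ref{lem:basic} gives $\DSpec(M)\subseteq\{\lambda_{-r},\dots,\lambda_r\}$. For odd $d$, the polynomial in~\eqref{eq:odd} is $z_1z_2\bigl((x-\lambda_{-r})(x-\lambda_{r+1})-\omega^2\bigr)$. With $\omega^2=\lambda_{r+1}-\lambda_{-r}+1$ we get
\[
\DSpec(M)\subseteq\{\lambda_{-r}-1,\ \lambda_{-r+1},\dots,\lambda_r,\ \lambda_{r+1}+1\}.
\]
In both cases equality follows from $q(T)\ge d+1$.
\end{proof}

Let $v$ be a vertex of slack $0$ and height $k\ge1$. The \emph{tuft} at $v$ is the rooted tree obtained from $U_v$ by deleting all its branches of height $k-1$. We call it a \emph{$k$-tuft}. A rooted tree is \emph{$k$-admissible} for a frame if each of its unfoldings realizes $(Q_k+w)\gamma_{k-1}$ for some $w>0$.

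\begin{lemma}\label{lem:adm}
Let $k\geq 1$.
\begin{itemize}
\item[(a)] If $X$ is $k$-admissible and $U_1,\dots,U_p$ stably realize $\gamma_{k-1}$, where $p\ge1$, then $X\odot(U_1,\dots,U_p)$ stably realizes $\gamma_k$.
\item[(b)] If $F\in\cF$ vanishes at the zeros of $\gamma_{k-1}$ and $P(F)\subseteq P(\gamma_{k-1})$, then $F=R\gamma_{k-1}$ for a monic quadratic $R$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:gamma}, $1/\gamma_k=(Q_k+w)\gamma_{k-1}-w\gamma_{k-1}$, so (a) follows by applying Lemma~\ref{lem:glue} to each unfolding. In (b), $F/\gamma_{k-1}$ has no finite pole and is asymptotic to $x^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:suff}

A frame is \emph{symmetric} if $\lambda_{-i}=-\lambda_i$ for all $i\ge2$. Its \emph{type} is $0$ if also $\lambda_{-1}=-\lambda_1$, and $1$ otherwise. Fix a symmetric frame. For $j\ge1$, let $\tau_j=\max\{\lambda_j^2,\lambda_{-j}^2\}$, so that $\tau_1<\tau_2<\cdots$, and let
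\[
\cF_j=\{\gamma_j(x)H(x^2)\colon H\in\cF\text{ and all zeros of $H$ exceed }\tau_j\}.
\]
The zeros and poles of such a function interlace, so $\cF_j\subseteq\cF$. It has $j+1+2|P(H)|$ poles, at least $j+1$ of which lie in $\Lambda$. Moreover,
\begin{equation}\label{eq:nest}
1/\gamma_{j+1}\in\cF_j\quad(j\ge1),\qquad\qquad\cF_j\subseteq\cF_{j-2}\quad(j\ge3),
\end{equation}
because $1/\gamma_{j+1}=\gamma_j\cdot(x^2-\tau_{j+1})$ and $\gamma_j=\gamma_{j-2}\cdot(x^2-\tau_{j-1})/(x^2-\tau_j)$.

Define the \emph{$j$-slack} of a vertex $v$ as $j+1-\dep(v)-h(v)$. A rooted tree $U$ is \emph{$j$-compatible} if $h(U)\le j+1$ and every non-root vertex $v$ satisfies the following:
\begin{itemize}
\item $b(v)\ge h(v)-1$, and $b(v)\ge h(v)$ if its $j$-slack is odd;
\item if $h(v)=1$, its $j$-slack is even and $b(v)\le1$, then $b(v)$ is the type of the frame.
\end{itemize}

The following is our main technical result.

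\begin{theorem}\label{thm:tech}
Let $j\ge1$. A $j$-compatible tree $U$ realizes every $f\in\cF_j$ with at most $|U|-1$ poles.
\end{theorem}

\begin{proof}
We use induction on $|U|$, for all $j$ at once. Let $n\ge j+1$ be the number of poles of $f$. As long as $j\ge3$ and $h(U)\le j-1$, we replace $j$ by $j-2$, using~\eqref{eq:nest}. If every branch now has at most $j+1$ vertices, we apply Lemma~\ref{lem:cover} with $m=j+1$ and one group for each branch. So assume that some branch is larger. Then $h(U)\ge2$, and therefore $h(U)\in\{j,j+1\}$.

Among the tallest branches, choose $W=U_c$ with the most vertices, and put $s=|W|$. We claim that $s\ge j+1$. This is clear if $h(c)=j$. Otherwise $h(c)=j-1\ge1$. If $j=2$, then $W$ is a largest branch, and the claim holds by assumption. If $j\ge3$, then $c$ has a child $c'$ of height $j-2$ and $j$-slack $1$. Thus $b(c')\ge1$ and $s\ge1+(j-1)+1$, as claimed.

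Let $U_0=U-W$ and $N=|U_0|-1$, so that $N+s\ge n$. For either value of $h(c)$, compatibility gives $N\ge b(c)\ge j-1$. Deleting a tallest branch changes no remaining value of $b$, so $U_0$ is $j$-compatible. Also, $W$ is $(j-1)$-compatible.

If
\begin{equation}\label{eq:easy}
N\le n,\qquad s\le n\qquad\text{and}\qquad N+s\le n+j+1,
\end{equation}
then Lemma~\ref{lem:cover} applies with $m=j+1$ and two groups, of sizes $N$ and $s$. We assume from now on that~\eqref{eq:easy} fails, and we split $f$ between $U_0$ and $W$.

Write $f=\gamma_j(x)H(x^2)$, where $H(y)=y-a-\sum_{u\in Y}\rho_u/(y-u)$, so that $n=j+1+2|Y|$. Consider a partition $Y=Y_0\cup Y_1$ and a number $\tau\ge\tau_j$ that is smaller than all zeros of $H$. Both will be chosen below. Then $H(\tau)<0$ and all elements of $Y$ exceed $\tau$. Define
\[
w=-H(\tau)+\sum_{u\in Y_1}\frac{\rho_u}{u-\tau}>0,\qquad
J(y)=w+\sum_{u\in Y_1}\frac{\rho_u}{y-u},\qquad H_0=H+J.
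\]
The function $H_0\in\cF$ has pole set $Y_0$ and vanishes at $\tau$, which must be its least zero. Let $u_1<\dots<u_\ell$ be the elements of $Y_1$. As $J(\tau)=-H(\tau)>0$, the sign changes of $J$ give
\[
J(y)=w\prod_{i=1}^{\ell}\frac{y-u_i'}{y-u_i},\qquad\tau<u_1'<u_1<\dots<u_\ell'<u_\ell .
\]
Consequently,
\[
f=f_0-wg,\qquad\text{where }f_0=\gamma_j(x)H_0(x^2)\text{ and }g=\gamma_j(x)J(x^2)/w\in\cG .
\]
Every common pole of $f_0$ and $g$ is a pole of $\gamma_j$, and so lies in $\Lambda$.

We claim that $W$ realizes $g$ whenever
\begin{equation}\label{eq:W}
j+1+2|Y_1|\le s .
\end{equation}
This inequality says that $1/g$ has at most $s-1$ poles. If $j\ge2$, then
\[
\frac1g=\gamma_{j-1}(x)\,(x^2-\tau_j)\prod_{i=1}^\ell\frac{x^2-u_i}{x^2-u_i'}\in\cF_{j-1},
\]
and the induction hypothesis applies. If $j=1$, then $W$ is a star and $\lambda_0$ is a pole of $1/g$, so the star case of Lemma~\ref{lem:cover} applies. By Lemma~\ref{lem:glue}, it remains to choose the partition and $\tau$ so that~\eqref{eq:W} holds and $U_0$ realizes $f_0$.

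\smallskip
\noindent\textbf{Case 1:} $N\ge j+1$. Since also $s\ge j+1$, the failure of any inequality in~\eqref{eq:easy} gives $N+s\ge n+j+2$. That is, $(N-j-1)+(s-j-1)\ge2|Y|+1$, whence
\[
\left\lfloor\frac{N-j-1}2\right\rfloor+\left\lfloor\frac{s-j-1}2\right\rfloor\ge|Y| .
\]
So there is a partition satisfying~\eqref{eq:W} and $j+1+2|Y_0|\le N$. Take $\tau>\tau_j$. Then $f_0\in\cF_j$ has at most $N$ poles, and $U_0$ realizes it by induction.

\smallskip
\noindent\textbf{Case 2:} $N\in\{j-1,j\}$. The failure of~\eqref{eq:easy} now forces $s>n$. Take $Y_1=Y$ and $\tau=\tau_j$. Then~\eqref{eq:W} holds and $f_0=\gamma_j(x)(x^2-\tau_j)$.

Suppose that $j=1$. The vertex $c$ has height $1$ and $j$-slack $0$, and $b(c)=N\le1$. So $N$ is the type of the frame. For type $0$, we have $f_0=x-\lambda_0$. For type $1$, we have
\[
f_0=\frac{(x+\lambda_1)(x-\lambda_0)}{x-\lambda_{-1}}\ \text{ if }\sigma_1>0,\qquad
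f_0=\frac{(x-\lambda_0)(x+\lambda_{-1})}{x-\lambda_1}\ \text{ if }\sigma_1<0 .
\]
In each case $f_0\in\cF$ has exactly $N$ poles, and Lemma~\ref{lem:cover} applies.

Suppose that $j\ge2$. By~\eqref{eq:gamma}, $f_0=1/\gamma_{j-1}$, which has $j-1\le N$ poles. We claim that $h(U_0)\le j-1$. Otherwise, as $N\le j$, the tree $U_0$ would have a single branch, of height $j-1\ge1$. Its root would have $j$-slack $1$ and $b=0$, contradicting compatibility. Thus, for $j=2$, the tree $U_0$ is a star and the star case of Lemma~\ref{lem:cover} applies. For $j\ge3$, the tree $U_0$ is $(j-2)$-compatible and $f_0\in\cF_{j-2}$, so the induction hypothesis applies.
\end{proof}

\begin{corollary}\label{cor:stable}
For a symmetric frame, a $(k-1)$-compatible tree of height $k\ge2$ stably realizes $\gamma_k$. For any frame, a rooted tree of height $k\le1$ stably realizes $\gamma_k$.
\end{corollary}

\begin{proof}
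A duplication preserves heights and depths, does not decrease $b$, and leaves every value $b=0$ unchanged. New vertices have the same data as the vertices they copy. So compatibility passes to unfoldings. Since $1/\gamma_k\in\cF_{k-1}$ has $k$ poles, Theorem~\ref{thm:tech} gives the first assertion. The second follows from Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By (S1) and (S2), each central component is $(r-1)$-compatible for a suitable type. Let $\epsilon,\epsilon'\in\{0,1\}$ be these types, where $\epsilon'$ is arbitrary if $d$ is even. Put
\[
\lambda_0=\epsilon',\qquad\lambda_1=3-\epsilon,\qquad\lambda_i=3i\quad(i\ne0,1).
\]
The frame $(\lambda_i)$ is symmetric of type $\epsilon$, and $(\lambda_{i+1}-3)$ is symmetric of type $\epsilon'$. Translating a frame amounts to adding a multiple of $I$ to the matrices. By Corollary~\ref{cor:stable}, the first component stably realizes $\gamma_r$ and the second, if present, stably realizes $\gamma_r'$. Now apply Lemma~\ref{lem:dimin}.
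\end{proof}

To recover the main theorem of~\cite{A}, let $Z_0=K_1$ and $Z_k=\br{Z_0,\dots,Z_{k-1}}$. Then $|Z_k|=2^k$, and $b(v)=2^{h(v)}-1\ge h(v)$ at every non-root vertex. The central components of $S_d$, $S_d'$ and $S_d''$ are unfoldings of $Z_r$ or of $Z_{r-2}\odot Z_{r-1}$. In the latter tree, the root of $Z_{r-1}$ has slack $0$ and $b=2^{r-2}-1\ge r-2$. So (S1) holds in both trees. So does (S2), since in each of them $b$ is constant on the non-root vertices of height $1$.

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:nec}

We first show that, after enough duplications, the functions $\gamma_k$ are forced.

\begin{lemma}\label{lem:rigid}
Let $U$ have height $k$, and suppose that every vertex of slack $0$ and positive height has more than $2k$ children of slack $0$. If $M\in\cS(U)$ has at most $2k+1$ distinct eigenvalues, then it has exactly $2k+1$, say $\lambda_{-k}<\dots<\lambda_k$, and $g_{M[U_v]}=\gamma_{h(v)}$ for every vertex $v$ of slack $0$.
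\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The function $g_M$ has at most $2k$ zeros. By Lemma~\ref{lem:basic}(b), a zero outside $\DSpec(M)$ lies in $P_c$ for only one child $c$ of the root. Hence some child $c$ of height $k-1$ satisfies $P_c\subseteq\DSpec(M)$. By Lemma~\ref{lem:basic}(b,c), every eigenvalue of $M[U_c]$ is a non-extreme eigenvalue of $M$. By induction there are exactly $2k-1$ of these, and $g_{M[U_c]}=\gamma_{k-1}$.

The $k$ poles of $\gamma_{k-1}$ are zeros of $g_M$. So $g_M$ has at least $k+1$ poles, all among the other $k+1$ eigenvalues of $M$. This forces $g_M=\gamma_k$. In particular, $P_c\subseteq\DSpec(M)$ for every child $c$, and the induction hypothesis applies to all children of height $k-1$.
\end{proof}

\begin{lemma}\label{lem:tuft}
Suppose that all unfoldings of $T$ are diminimal, and let $U$ be a central component. There is a frame for which, for all $k$, every $k$-tuft of $U$ realizes a function of the form $(Q_k+w)\gamma_{k-1}$ with $w>0$.
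\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Duplicating subtrees at vertices of slack $0$ does not alter the tufts. So we may assume that the central components satisfy the branching hypothesis of Lemma~\ref{lem:rigid}. Let $M\in\cS(T)$ have $d+1$ distinct eigenvalues. It suffices to prove that $M[U]$ has at most $2r+1$. Indeed, Lemma~\ref{lem:rigid} and~\eqref{eq:rec} then give $Q_k\gamma_{k-1}=f_{M[X]}-w\gamma_{k-1}$, with $w>0$, for each $k$-tuft $X$. The collisions of $M[X]$ are collisions of $M[U]$, and hence terms of the frame.

For even $d$ there is nothing more to prove. For odd $d$, use the notation of~\eqref{eq:odd} and put $\pi=p_1p_2-\omega^2z_1z_2$. By Lemma~\ref{lem:cover}, $z_i/p_i$ is realized by a path on $\deg p_i$ vertices, rooted at an end. Joining the two paths shows that $\pi$ is the characteristic polynomial of a matrix whose graph is a path. So its roots are simple. Since $\deg p_i\ge r+1$ and $|\DSpec(M)|=2r+2$, we conclude that $\deg p_i=r+1$ and that $\DSpec(M)$ is the set of roots of $\pi$.

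Thus $z_i$ has $r$ roots. In component $i$, each child $c$ of the root with height $r-1$ has $|P_c|\ge r$. So all roots of $z_i$ are collisions, and therefore roots of $\pi$. As $z_2$ and $p_2$ are coprime, $z_2$ divides $p_1$. Hence all but at most one of the distinct eigenvalues of $M_1$ lie in $\Col(M_1)\cup\Col(M_2)$. By Lemma~\ref{lem:basic}(c) and Cauchy interlacing, this union consists of non-extreme eigenvalues of $M$, so it has at most $2r$ elements. The same argument applies to $M_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take the frame given by Lemma~\ref{lem:tuft}. Let $c$ be a non-root vertex of slack $0$ and height $k-1$, and let $X$ be the tuft at its parent, so that $b(c)=|X|-1$. The quadratic $Q_k+w$ cancels at most two of the $k$ poles of $\gamma_{k-1}$. Since $X$ realizes $(Q_k+w)\gamma_{k-1}$, we get $b(c)\ge k-2$. This is (S1).

Now let $k=2$. If $b(c)=0$, the function has no pole, so $Q_2+w$ vanishes at both $\lambda_1$ and $\lambda_{-1}$, and $\sigma_2=\sigma_1$. If $b(c)=1$, it has exactly one pole, so $Q_2+w$ vanishes at exactly one of these points, and $\sigma_2\ne\sigma_1$. This proves (S2).
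\end{proof}

\begin{corollary}\label{cor:order}
The least order of a diminimal seed of diameter $d$ is $d^2/4+O(d\log d)$.
\end{corollary}

\begin{proof}
A longest path has two vertices of each height $i\in\{1,\dots,r-2\}$, and the vertex sets counted by their values of $b$ are pairwise disjoint. By Theorem~\ref{thm:main}(b), there are at least $2\sum_{i=1}^{r-2}(i-1)=r^2-O(r)$ vertices.

Conversely, let $\ell$ be least with $2^\ell-1\ge\log_2r$, and take a path $v_0\cdots v_r$ rooted at $v_r$. For $k\ge2$, attach to $v_k$ a copy of $Z_i$ for each $i<\min\{\ell,k-1\}$, and for each $i\ge\ell$ such that $2^i$ occurs in the binary expansion of $k-1$. These trees have height at most $k-2$, and together they have between $k-1$ and $k+2^\ell$ vertices. The result is a reduced tree of order $r^2/2+O(r\log r)$ in which $b(v)\ge h(v)$ for all non-root $v$. Join two copies at their roots if $d$ is odd, or double the tallest branch if $d$ is even, and apply Theorem~\ref{thm:main}(a).
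\end{proof}

For small heights, Lemma~\ref{lem:tuft} gives more information.

\begin{lemma}\label{lem:obstr}
In each central component of a diminimal seed:
\begin{itemize}
\item[(i)] the $2$-tufts are all equal to $\tA$ or all equal to $\tB$;
\item[(ii)] the $3$-tufts all lie in $\{\tB,\tD\}$ or all lie in $\{\tC,\tD\}$;
\item[(iii)] no $4$-tuft is $\tA$, $\tB$, $\br{\tC}$ or $\br{\tD}$.
\end{itemize}
\end{lemma}

\begin{proof}
A $k$-tuft of a seed is a reduced tree of height less than $k$. Theorem~\ref{thm:main}(b) gives (i), excludes $\tA$ in (ii), and excludes $\tA$ and $\tB$ in (iii).

The function $(Q_3+w)\gamma_2\in\cF$ of a $3$-tuft vanishes at $\lambda_{\pm1}$, so it has a pole at $\lambda_0$. If the tuft is $\tB$, there is no other pole, and $\sigma_3=\sigma_2$. If the tuft is $\tC$, exactly one of $\lambda_{\pm2}$ is a pole, and $\sigma_3\ne\sigma_2$. This proves (ii).

Suppose that a $4$-tuft is $\br{\tC}$ or $\br{\tD}$. Unfold its only branch into a tree $W$ with four branches equal to $\tB$, and apply Lemma~\ref{lem:tuft} to the resulting unfolding of the seed. We obtain
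\[
F=(Q_4+w)\gamma_3=x-a-w'g,
\]
where $w'>0$ and $W$ realizes $g$. As $F$ vanishes at $\lambda_0,\lambda_{\pm2}$, we have $\{\lambda_{\pm1}\}\subseteq P(g)\subseteq\{\lambda_{\pm1},\lambda_{\pm3}\}$. So $g$ has at most three zeros, and any zero in $\Lambda$ is one of $\lambda_0,\lambda_{\pm2}$. Such a zero is also a zero of $F$, so it equals $a$. On the other hand, a zero outside $\Lambda$ is a pole for at most one of the four copies of $\tB$. Hence some copy has both its poles in $\Lambda$, and these are two distinct zeros of $g$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

For the lower bound we need many trees that share one frame.

\begin{lemma}\label{lem:peel}
Let $g\in\cG$ have $k+1$ poles, and suppose that all its zeros and poles lie in $\Lambda$. Then some reduced tree of height $k$ stably realizes $g$. For $k=0$ and $k=1$, these trees are $\tA$ and $\tB$. For $k=2$, we may take $\tC$ if the two extreme poles have the same sum as the two zeros, and $\tD$ otherwise.
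\end{lemma}

\begin{proof}
For $k\le2$, apply Corollary~\ref{cor:stable} to the frame formed by the zeros and poles of $g$, after a translation. For larger $k$ we use induction. Write $1/g=x-a-G$, so that $G$ has $k$ poles and positive residues. Between any two poles of $G$ lies a pole of $g$. So each nonempty $P\subseteq P(G)$ is the pole set of some $g_P\in\cG$ with zeros in $\Lambda$. By induction, $g_P$ is stably realized by a reduced tree of height $|P|-1$.

Subtract from $G$ the largest multiple of $g_{P(G)}$ that leaves all residues nonnegative, and repeat with the remainder until it is zero. At least one pole disappears at each step. The corresponding trees therefore have distinct heights, the largest being $k-1$. Take them as branches and apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For the lower bound, take a symmetric frame with $\lambda_i=i$ for $|i|\le3$ and with $\lambda_4$ large. Let $n_k$ be the number of reduced trees of height $k$ that stably realize $\gamma_k$. By Corollary~\ref{cor:stable}, the trees $\br{\tA,\tC}$ and $\br{\tA,\tB,\tC}$ show that $n_3\ge2$.

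By Lemma~\ref{lem:peel}, each tree below stably realizes the function $g$ beside it. The last column is a positive multiple of $(g(-2),g(0),g(2))$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\tA&1/(x+1)&v_1=(-3,3,1)\\
\tB&x/[(x+1)(x-1)]&v_2=(-1,0,1)\\
\tB&(x+2)/[(x+3)(x-1)]&v_3=(0,-5,6)\\
\tC&(x+2)x/[(x+3)(x+1)(x-1)]&v_4=(0,0,1)\\
\tC&x(x-2)/[(x+1)(x-1)(x-3)]&v_5=(-1,0,0)\\
\tD&(x+2)x/[(x+3)(x+1)(x-3)]&v_6=(0,0,-1)\\
\tD&(x+1)(x-2)/[(x+3)(x-1)(x-3)]&v_7=(6,-5,0)
\end{array}
\]
For each of the following six trees, we list a positive combination, with one term per branch, that is a positive multiple of $(-2,0,2)$:
\[
\begin{array}{ll@{\qquad}ll}
\br{\tB}:&v_2,&\br{\tB,\tC,\tD}:&v_2+v_4+v_6,\\
\br{\tA,\tB,\tC}:&5v_1+3v_3+8v_5,&\br{\tA,\tB,\tD}:&5v_1+3v_3+8v_6,\\
\br{\tA,\tC,\tD}:&5v_1+8v_5+3v_7,&\br{\tA,\tB,\tC,\tD}:&5v_1+3v_3+4v_5+4v_6.
\end{array}
\]
By Lemma~\ref{lem:glue}, each of them stably realizes a function $F=x-\sum w_ig_i$ that vanishes at $0,\pm2$ and has its poles among $\pm1,\pm3$. By Lemma~\ref{lem:adm}(b), $F=R\gamma_3$. Since $F=x+O(1/x)$ and $\gamma_3$ is odd, $R$ has no linear term. For large $\lambda_4$, the difference $R-Q_4$ is therefore a positive constant in all six cases, and the six trees are $4$-admissible. Lemma~\ref{lem:adm}(a) gives $n_4\ge6(2^2-1)=18$.

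For $k\ge5$, Lemma~\ref{lem:peel} provides a reduced tree of height $k-2$ that stably realizes
\[
1/\gamma_{k-2}=Q_{k-1}\gamma_{k-1}=(Q_k+\lambda_k^2-\lambda_{k-1}^2)\gamma_{k-1}.
\]
It is $k$-admissible, and we may attach to its root any nonempty set of the trees counted by $n_{k-1}$. Thus $n_k\ge2^{n_{k-1}}-1$, and $n_r\ge E_{r-4}(17)+1$ by induction. For even $d$, these trees give distinct seeds. For odd $d$, we pair each of them with one fixed reduced tree of height $r$ that stably realizes $\gamma_r'$, given by Lemma~\ref{lem:peel}. All the resulting seeds are diminimal by Lemma~\ref{lem:dimin}.

For the upper bound, fix one of the four combinations of alternatives in Lemma~\ref{lem:obstr}(i,ii). Let $a_k$ count the reduced trees of height $k$ that satisfy these alternatives and (iii). Then $a_2=1$, $a_3=2$ and $a_4=(2^2-1)(16-4)=36$. A reduced tree is determined by its set of tallest branches and the tuft at its root. So $a_{k+1}\le(2^{a_k}-1)t_k$, that is,
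\[
a_{k+1}+t_k\le2^{a_k+t_{k-1}}.
\]
Since $a_4+t_3=52$, we get $a_r\le E_{r-4}(52)$. For $r\ge5$, it follows that
\[
\nu(d)\le\bigl(4E_{r-4}(52)\bigr)^2\le E_{r-4}(108).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

The reduced trees of height $3$ that satisfy the conditions of Lemma~\ref{lem:obstr} are the six trees $X\odot W$ with $X\in\{\tB,\tC,\tD\}$ and $W\in\{\tC,\tD\}$. This agrees with~\cite{AHS}, and they form $21$ unordered pairs. For height $4$, there are two choices of $W$, five choices of the nonempty set of $3$-tufts, and twelve choices of the $4$-tuft, giving $120$ trees. It remains to prove that the corresponding seeds are diminimal.

\smallskip
\noindent\textbf{Case 1:} $d=7$. Let the components be $X\odot W$ and $X'\odot W'$. Choose $\lambda_{-2},\dots,\lambda_3$ as in the proof of Theorem~\ref{thm:main}(a), so that $W$ and $W'$ stably realize $\gamma_2$ and $\gamma_2'$. The branches of $X$ are among $\tA$ and $\tB$, which stably realize
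\[
\frac1{x-\lambda_0}\qquad\text{and}\qquad\frac{x-\lambda_{-1}}{(x-\lambda_{-2})(x-\lambda_0)}.
\]
Both functions are larger at $\lambda_1$ than at $\lambda_{-1}$. So $X$ stably realizes some $F=x-a-\sum w_ig_i$ with $F(\lambda_{\pm1})=0$ and $P(F)\subseteq\{\lambda_{-2},\lambda_0\}$.

By Lemma~\ref{lem:adm}(b), $F=R\gamma_2$ with $R=(x-\lambda_2)(x-\beta)$. If $\lambda_{-2}$ is not a pole of $F$, then $\beta=\lambda_{-2}$. Otherwise $\beta<\lambda_{-2}$ by interlacing. Set $\lambda_{-3}=\beta+\lambda_2-\lambda_3<\lambda_{-2}$. Then $R=Q_3+R(\lambda_3)$ and $R(\lambda_3)>0$. Hence $X$ is $3$-admissible, and $X\odot W$ stably realizes $\gamma_3$. After the reflection $x\mapsto-x$, the same argument chooses $\lambda_4$ so that $X'\odot W'$ stably realizes $\gamma_3'$. The two choices are independent, and Lemma~\ref{lem:dimin} applies.

\smallskip
\noindent\textbf{Case 2:} $d=8$. Let $\varepsilon>0$ be small. Put $e=1$ if $W=\tC$ and $e=2$ if $W=\tD$. Put $\eta=0$ if the $3$-tufts lie in $\{\tB,\tD\}$, and $\eta=\varepsilon$ otherwise. Define
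\[
(\lambda_{-3},\dots,\lambda_1)=(-2,-1,0,\varepsilon,1+\varepsilon),\qquad\lambda_2=\lambda_1+e,\qquad\lambda_3=\lambda_2+1+\eta .
\]
Then $\sigma_2-\sigma_1=e-1$ and $\sigma_3-\sigma_2=\eta$. By Lemma~\ref{lem:peel}, $W$ stably realizes $\gamma_2$.

We first show that the branches of height $3$ stably realize $\gamma_3$. If $\eta=0$, the frame is symmetric after a translation, and Corollary~\ref{cor:stable} applies. If $\eta=\varepsilon$, then $Q_3\gamma_2=x-\lambda_1+O(1/x)$. By Lemmas~\ref{lem:glue} and~\ref{lem:peel}, $\tC$ and $\tD$ stably realize, respectively,
\[
x-\lambda_1-\frac{\varepsilon\lambda_2(x-\lambda_1)}{(x-\varepsilon)(x-\lambda_2)}
\qquad\text{and}\qquad
x-\lambda_1-\frac{\varepsilon\lambda_1}{x-\varepsilon}-\frac{\varepsilon e(\lambda_1+1)x}{(x+1)(x-\lambda_2)} .
\]
Both functions vanish at $\lambda_{\pm1}$. By Lemma~\ref{lem:adm}(b) and their expansions at infinity, they have the form $(Q_3+w)\gamma_2$. For small $\varepsilon$ they are positive at $\lambda_3$, so $w>0$. Thus $\tC$ and $\tD$ are $3$-admissible, as required.

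Now let $X$ be any unfolding of the $4$-tuft. It suffices to show that $X$ realizes some $F\in\cF$ that vanishes at $\lambda_0,\lambda_{\pm2}$ and has its poles among $\lambda_{\pm1},\lambda_{\pm3}$. Indeed, then $F=R\gamma_3$, and we take $\lambda_{\pm4}$ to be the roots of $R-w$ for a large $w$. Lemmas~\ref{lem:glue} and~\ref{lem:dimin} finish the proof.

Put $\Delta(g)=(g(\lambda_0)-g(\lambda_{-2}),\,g(\lambda_2)-g(\lambda_0))$. The function $x-a-\sum w_ig_i$ has the required zeros, for some $a$, exactly when $\sum w_i\Delta(g_i)=\Delta(x)$. Both coordinates of $\Delta(x)$ are positive. If $\Delta(g)=(y_1,y_2)$ and $y_1+y_2>0$, call $g$ \emph{left} if $y_2\le0$, and \emph{right} if $y_1\le0$. The vectors of a left and a right function span a cone that has $\Delta(x)$ in its interior. Lemma~\ref{lem:peel} gives the following stable realizations:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
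&\text{left}&\text{right}\\\hline
\tA&\dfrac1{x-\lambda_{-1}}&\dfrac1{x-\lambda_1}\\
\tB&\dfrac{x-\lambda_{-2}}{(x-\lambda_{-3})(x-\lambda_{-1})}&\dfrac{x-\lambda_2}{(x-\lambda_1)(x-\lambda_3)}\\
\tC&&\dfrac{(x-\lambda_{-2})(x-\lambda_0)}{(x-\lambda_{-3})(x-\lambda_{-1})(x-\lambda_1)}\\
\tD&\dfrac{(x-\lambda_0)(x-\lambda_2)}{(x-\lambda_{-1})(x-\lambda_1)(x-\lambda_3)}&
\end{array}
\]
Here we used $\lambda_{-3}+\lambda_1=\lambda_{-2}+\lambda_0$ and $\lambda_{-1}+\lambda_3\ne\lambda_0+\lambda_2$.

By (iii), the $4$-tuft is $\br{\tB}$ or has two non-isomorphic branches. So, if $X$ has at least two branches, we may assign a left function to one and a right function to another. Give each remaining branch a function from the table and a sufficiently small positive weight. The equation then has a solution with positive weights on the first two branches.

Otherwise, the only branch of $X$ is a star. If the star has one leaf, then $X$ realizes $F=1/\gamma_2$ by Lemma~\ref{lem:cover}. If it has more, let $\beta=\lambda_{-3}+\lambda_{-1}+\lambda_1-\lambda_0-\lambda_2<\lambda_{-3}$ and
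\[
F=\frac{(x-\beta)(x-\lambda_{-2})(x-\lambda_0)(x-\lambda_2)}{(x-\lambda_{-3})(x-\lambda_{-1})(x-\lambda_1)}=x-\lambda_{-2}-w'g .
\]
Here $w'>0$, and $g\in\cG$ has three poles and vanishes at $\lambda_{-2}$. The star realizes $g$ by the star case of Lemma~\ref{lem:cover}, so $X$ realizes $F$. \qed

\section{Example and final remarks}\label{sec:example}

For the frame $\lambda_i=i$, we have $1/\gamma_1=x-\gamma_0$ and $1/\gamma_k=1/\gamma_{k-2}-(2k-1)\gamma_{k-1}$ for $k\ge2$. Define $\Phi_0=K_1$ and $\Phi_k=\br{\Phi_{k-1},\Phi_{k-3},\dots}$. Then $\Phi_k$ realizes $\gamma_k$ with zero diagonal and weight $\sqrt{2h(v)+1}$ on the edge from each vertex $v$ to its parent. In an unfolding, we divide this weight by $\sqrt p$, where $p$ is the number of children of that parent with height $h(v)$. For instance, $\br{\Phi_3,\Phi_3,\Phi_1}$ is a diminimal seed of diameter $8$ on $13$ vertices. Its matrix has spectrum
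\[
\{-4,-3,-2,-1^{[2]},0^{[3]},1^{[2]},2,3,4\},
\]
where exponents denote multiplicities.

Neither part of Theorem~\ref{thm:main} can be reversed in general. The seed $\br{\tB,\tC,\tC}$ is diminimal~\cite{JS16,AHS}, although it violates (S1) at a vertex of slack $1$. The seed $\br{\tA,\tB,\br{\tA,\tD},\br{\tB,\tD}}$ satisfies (S2) and has $b(v)\ge h(v)-1$ at every non-root vertex, but it is not diminimal, by Lemma~\ref{lem:obstr}(ii). In particular, the parity clause in (S1) cannot be dropped. For seeds that our criteria do not decide, there is a finite test.

\begin{prop}
A seed of diameter $d$ is diminimal if and only if all its unfoldings without $d+2$ pairwise isomorphic sibling subtrees are diminimal.
\end{prop}

\begin{proof}
Let $T$ be a smallest non-diminimal unfolding, rooted at a central vertex, and suppose that a vertex $v$ has $d+2$ children with isomorphic subtrees. Delete one of these subtrees. The resulting tree $T'$ has the same seed, so some $M\in\cS(T')$ has $d+1$ distinct eigenvalues. By Lemma~\ref{lem:basic}, $|P_v|\le|P(g_M)|\le d+1$, so $g_{M[T'_v]}$ has at most $d$ zeros. A zero outside $\DSpec(M)$ lies in $P_c$ for only one child $c$. Hence one of the $d+1$ remaining copies has $P_c\subseteq\DSpec(M)$. Duplicate it with its matrix, giving weight $m_{vc}/\sqrt2$ to both edges. This preserves $g_M$ and creates collisions only in $P_c$. So $T$ is diminimal, a contradiction.
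\end{proof}

There are finitely many such unfoldings. The diminimality of each one is a first-order statement about real numbers, and is therefore decidable by Tarski's theorem.

\end{document}
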